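\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Sharp Bounds on Lyapunov Exponents]{Sharp Bounds on Lyapunov Exponents for Passive Scalars in White-in-Time Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constants, the almost sure decay rate of a passive scalar on $\T^2$ stirred by finitely many white-in-time Fourier modes, uniformly in the diffusivity $\kappa\le 1$ and in the initial data. Exactly three orders occur: $1$, $\kappa^{1/3}$ and $\kappa$. The order $\kappa^{1/3}$ belongs to parallel modes, for which the rate was known only to lie between $\kappa^{1/2}$ and $1$. We also extend Stacy's uniform bound on the decay rate to every dimension and every choice of polarizations, and characterize the noises for which it is uniform in the initial data. The proofs use a family of weighted Fourier projections in one direction and a complex translation in the other.

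\smallskip
\noindent\textbf{Keywords:} advection-diffusion, Lyapunov exponent, Batchelor scale, random shear flow.

\medskip
\noindent\textbf{2020 MSC: 35Q35, 37H15, 60H15, 76F25.}
\end{abstract}

\maketitle

\section{Introduction}

A scalar on $\T^d=(\R/2\pi\Z)^d$ which is stirred by a divergence-free velocity $u_t$ and has diffusivity $\kappa>0$ obeys
\[
\partial_t\theta_t+u_t\cdot\nabla\theta_t=\kappa\Delta\theta_t\,.
\]
We take $\theta_0$ in the space $L^2_0$ of mean-zero square-integrable functions, and we allow complex values. The norm is normalized so that the functions $e_n(x)=e^{in\cdot x}$ are orthonormal. Our subject is the Lyapunov exponent
\[
\lambda_\kappa(\theta_0)\coloneqq\lim_{t\to\infty}\frac1t\ln\|\theta_t\|\,.
\]
By the energy identity
\begin{equation}\label{eq:energy}
\|\theta_t\|^2+2\kappa\int_0^t\|\nabla\theta_s\|^2\,ds=\|\theta_0\|^2\,,
\end{equation}
the number $-\lambda_\kappa/\kappa$ is the time average of the squared frequency $\|\nabla\theta_t\|^2/\|\theta_t\|^2$. For a mixing flow this frequency is expected to settle at the Batchelor scale $\kappa^{-1/2}$ \cite{Bat}, which amounts to $-\lambda_\kappa\asymp1$.

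Bounds of the form $\lambda_\kappa\le-c$ are available for many random flows \cite{BBP,GY,LTZ}. In the other direction, \cite{HPRY} gives $\lambda_\kappa\gtrsim-\kappa^{-3-\epsilon}$ for the stochastic Navier--Stokes equations. Chemnitz and Chemnitz \cite{CC} proved a uniform lower bound for one white-in-time flow on $\T^2$ and one on $\T^3$. Stacy \cite{St} extended it to every finite set of modes on $\T^2$.

We work with the following version of this model in dimension $d\ge2$:
\begin{equation}\label{eq:spde}
d\theta=\kappa\Delta\theta\,dt+\sum_{j\in J}\Big(e^{ik_j\cdot x}\,a_j\cdot\nabla\theta\circ dW^j+e^{-ik_j\cdot x}\,\overline{a_j}\cdot\nabla\theta\circ d\overline{W^j}\Big)\,.
\end{equation}
Here $J$ is finite and nonempty, $k_j\in\Z^d\setminus\{0\}$, and the polarizations $a_j\in\C^d\setminus\{0\}$ satisfy $a_j\cdot k_j=0$. The dot product is bilinear, and the $k_j$ may repeat. The $W^j$ are independent complex Brownian motions with $[W^j,\overline{W^j}]_t=t$ and $[W^j,W^j]=0$. Unless we say otherwise, $c$ and $C$ denote positive constants depending only on the family $(k_j,a_j)_{j\in J}$.

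For $d=2$, each $a_j$ is a multiple of $k_j^\perp$ and \eqref{eq:spde} is the equation of \cite{St}. If two of the $k_j$ are nonparallel, \cite[Theorem 1.1]{St} gives $-\lambda_\kappa\le C$. If all $k_j$ are multiples of one vector $q$, it gives $-\lambda_\kappa\le C(q^\perp\cdot n)^2$ for each $n\in\supp\hat\theta_0$ not parallel to $q$. Our first result is the sharp form of that theorem.

\begin{theorem}\label{thm:two}
Let $d=2$, $\kappa\in(0,1]$ and $0\ne\theta_0\in L^2_0$. Then $\lambda_\kappa(\theta_0)$ is almost surely equal to a constant, and:
\begin{enumerate}
\item If two of the $k_j$ are nonparallel, then $c\le-\lambda_\kappa(\theta_0)\le C$.
\item Otherwise the $k_j$ generate a group $q\Z$, and
\[
c\min_{n\in\supp\hat\theta_0}\gamma_\kappa(n)\le-\lambda_\kappa(\theta_0)\le C\min_{n\in\supp\hat\theta_0}\gamma_\kappa(n)\,,
\]
where
\[
\gamma_\kappa(n)\coloneqq\begin{cases}\kappa^{1/3}|q^\perp\cdot n|^{4/3}+\kappa|q^\perp\cdot n|^2&\text{if }q^\perp\cdot n\ne0\,,\\ \kappa|n|^2&\text{if }q^\perp\cdot n=0\,.\end{cases}
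\]
\end{enumerate}
\end{theorem}

\begin{remark}
Both inequalities in (2) improve on known bounds. For fixed $n$, the bound of \cite{St} is too large by a factor of order $\kappa^{-1/3}$. Coti Zelati, Hairer and Villringer \cite[Theorem 3]{CHV} prove almost sure decay at rate $c\kappa^{1/2}|q^\perp\cdot n|$ for such shear flows, and show that this order is optimal for $\E\|\theta_t\|$. Typical realizations therefore decay faster than the mean by an unbounded factor. Vanneste \cite{Van} observed such a gap for a sinusoidal shear with random phase, and reported the rate $\kappa^{3/8}$ on the basis of asymptotics and simulations. In the white-in-time model the exponent is $1/3$.
\end{remark}

In higher dimensions we must keep track of which modes act on which. For $\xi\in\R^d$ set
\[
A_1(\xi)\coloneqq\{j\mid a_j\cdot\xi\ne0\}\,,\qquad A_{s+1}(\xi)\coloneqq\{j\mid a_j\cdot k_i\ne0\text{ for some }i\in A_s(\xi)\}\,.
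\]
The \emph{depth} $\ell(\xi)\in\{0,1,\dots,\infty\}$ is the number of $s$ for which $A_s(\xi)\ne\emptyset$. We also write
\begin{gather*}
A(\xi)\coloneqq\bigcup_sA_s(\xi)\,,\qquad V(\xi)\coloneqq\operatorname{Span}_\R\{k_j\mid j\in A(\xi)\}\,,\qquad p(\xi)\coloneqq\operatorname{dist}(\xi,V(\xi))\,,\\
r_j(\xi)\coloneqq|a_j\cdot\xi|^2\,,\qquad r(\xi)\coloneqq\sum_{j\in J}r_j(\xi)\,.
\end{gather*}
Let $J_\infty\coloneqq\{j\mid\ell(k_j)=\infty\}$. Since $A_{s+1}(\xi)=\bigcup_{j\in A_1(\xi)}A_s(k_j)$, the vectors of finite depth form the subspace
\begin{equation}\label{eq:U}
U\coloneqq\{\xi\in\R^d\mid\ell(\xi)<\infty\}=\{\xi\in\R^d\mid a_j\cdot\xi=0\text{ for all }j\in J_\infty\}\,.
\end{equation}
A subspace is \emph{rational} if it is spanned by integer vectors. The space $U$ is rational when $d=2$, when $U=\{0\}$, and when every $a_j$ is a multiple of an integer vector.

\begin{theorem}\label{thm:main}
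Let $d\ge2$ and $\kappa\in(0,1]$. There are deterministic numbers $\Lambda_\kappa(n)$, $n\in\Z^d\setminus\{0\}$, such that for every nonzero $\theta_0\in L^2_0$,
\begin{equation}\label{eq:min}
\lambda_\kappa(\theta_0)=-\min_{n\in\supp\hat\theta_0}\Lambda_\kappa(n)\quad\text{a.s.}
\end{equation}
They satisfy the following bounds.
\begin{enumerate}
\item For every $n$, we have $\kappa p(n)^2\le\Lambda_\kappa(n)\le C\big(1+p(n)+\kappa p(n)^2\big)$.
\item If $\ell(n)=\infty$ and $U$ is rational, then $\Lambda_\kappa(n)\ge c$.
\item If $\ell(n)=0$, then $\Lambda_\kappa(n)=\kappa|n|^2$. If $\ell(n)=1$, then
\[
c\le\frac{\Lambda_\kappa(n)}{\kappa^{1/3}r(n)^{2/3}+\kappa p(n)^2}\le C\,.
\]
\item If $\ell=\ell(n)<\infty$, then $\Lambda_\kappa(n)\le C_n\,\kappa^{1/(2^{\ell+1}-1)}$, where $C_n$ may also depend on $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (1), $\inf_{\kappa\le1}\lambda_\kappa(\theta_0)>-\infty$ for every noise and every $\theta_0\neq0$. Since $p(Ln)=Lp(n)$ for $L\ge1$, this bound is uniform in $\theta_0$ if and only if $n\in V(n)$ for all $n\in\Z^d$. If $U$ is rational, then (2) and (4) show that the Batchelor scaling $-\lambda_\kappa(\theta_0)\asymp1$ holds if and only if $\supp\hat\theta_0$ avoids $U$.

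For example, suppose that the $k_j$ span $\R^d$ and that each is forced with $d-1$ linearly independent polarizations. Then $U=\{0\}$ and $V(n)=\R^d$ for $n\ne0$, so $c\le-\lambda_\kappa(\theta_0)\le C$ for all $\theta_0\ne0$. The same holds for the $d$ cyclic shears in which $k_j$ and $a_j$ are the coordinate vectors with indices $j$ and $j+1$ modulo $d$.
\end{remark}

\begin{remark}
We have no matching bound for (4) when $2\le\ell(n)<\infty$, a case which occurs only for $d\ge3$, and we do not claim that its exponent is optimal there. We also do not prove that $\lambda_\kappa$, or $\kappa^{-1/3}\lambda_\kappa$ in the parallel case, converges as $\kappa\to0$.
\end{remark}

Section~\ref{sec:key} bounds the decay rate from above. Following \cite{CC,St}, we apply It\^o's formula to the logarithm of a quadratic form in finitely many Fourier coefficients. The new ingredient is a choice of weights for which the loss caused by the noise is inversely proportional to the width of their support. Section~\ref{sec:match} contains the opposite bounds, and Section~\ref{sec:proof} completes the proofs. Two limit theorems are collected in Appendix~\ref{sec:app}.

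\section{Key Estimate}\label{sec:key}

Write $v_m(t)\coloneqq\hat\theta_t(m)$. In It\^o form, \eqref{eq:spde} reads
\begin{equation}\label{eq:fourier}
\begin{aligned}
dv_m={}&-\big(\kappa|m|^2+r(m)\big)v_m\,dt\\
&+i\sum_{j\in J}\Big((a_j\cdot m)v_{m-k_j}\,dW^j+(\overline{a_j}\cdot m)v_{m+k_j}\,d\overline{W^j}\Big)\,.
\end{aligned}
\end{equation}
Note that $a_j\cdot m$ is constant along each line $m+\Z k_j$. As in \cite{St}, join $m$ to $m\pm k_j$ whenever $a_j\cdot m\ne0$, and let $R(n)$ be the component of $n$ in the resulting graph on $\Z^d\setminus\{0\}$. For a component $R$, let $H_R$ be the closed span of $\{e_m\mid m\in R\}$. The solution operator $\Phi_t$ preserves each $H_R$, and we define
\[
\Lambda_\kappa(n)\coloneqq-\lim_{t\to\infty}\frac1t\ln\big\|\Phi_t|_{H_{R(n)}}\big\|\,.
\]
This limit exists and is deterministic by Lemma~\ref{lem:met}. The definition of $A(n)$ gives
\begin{equation}\label{eq:inactive}
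a_j\cdot y=0\qquad\text{for }j\notin A(n)\text{ and }y\in n+V(n)\,.
\end{equation}
Hence $R(n)\subset n+V(n)$, and \eqref{eq:energy} yields
\begin{equation}\label{eq:trivial}
\Lambda_\kappa(n)\ge\kappa\min_{m\in R(n)}|m|^2\ge\kappa p(n)^2\,.
\end{equation}
All of our upper bounds on $\Lambda_\kappa$ come from the next lemma.

\begin{lemma}\label{lem:key}
Let $m\in R(n)$, let $N_j\ge1$ be integers for $j\in A(n)$, and set
\[
S\coloneqq\Big\{m+\sum_{j\in A(n)}s_jk_j\ \Big|\ s_j\in\Z\,,\ -N_j<s_j\le N_j\Big\}\,.
\]
Then
\[
\Lambda_\kappa(n)\le K\coloneqq\kappa\max_{y\in S}|y|^2+\sum_{j\in A(n)}\frac1{2N_j}\max_{y\in S}r_j(y)\,.
\]
\end{lemma}

The case $N_j=1$ is the analogue of \cite[Lemma 2.1]{St}. To gain the factors $1/N_j$, we define $\omega=\omega_N\colon\Z\to[0,1]$ by
\[
\omega(0)=1\,,\qquad\omega(s+1)=\Big(1-\frac sN\Big)\omega(s)\ \text{ for }s\ge0\,,\qquad\omega(1-s)=\omega(s)\,.
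\]
It is positive exactly when $-N<s\le N$.

\begin{lemma}\label{lem:line}
The function $\eta(s)\coloneqq\omega(s+1)+\omega(s-1)-2\omega(s)+\omega(s)/N$ is nonnegative, and every $z\colon\Z\to\C$ satisfies
\[
\Big(\sum_s|\omega(s+1)-\omega(s)|\,|z_s|\,|z_{s+1}|\Big)^2\le\Big(\sum_s\omega(s)|z_s|^2\Big)\Big(\sum_s\eta(s)|z_s|^2\Big)\,.
\]
\end{lemma}

\begin{proof}
For $s\ge0$ we have $\omega(s)-\omega(s+1)=\frac sN\omega(s)$, and so
\[
\eta(s+1)=\frac sN\omega(s)-\frac{s+1}N\omega(s+1)+\frac1N\omega(s+1)=\frac{s^2}{N^2}\,\omega(s)\,.
\]
Together with $\eta(1-s)=\eta(s)$, this shows $\eta\ge0$. Put $s^*=s+1$ for $s\ge1$ and $s^*=s-1$ for $s\le0$. The same identities give
\[
|\omega(s^*)-\omega(s)|^2=\omega(s)\eta(s^*)\qquad\text{for all }s\in\Z\,.
\]
The pairs $\{s,s^*\}$ list each pair of consecutive integers once, except for $\{0,1\}$, where $\omega(0)=\omega(1)$. The sum on the left of the claim therefore equals
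\[
\sum_s\sqrt{\omega(s)}\,|z_s|\cdot\sqrt{\eta(s^*)}\,|z_{s^*}|\,.
\]
Since $s\mapsto s^*$ is injective, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Our weight on $\Z^d$ is a convolution of these functions:
\begin{equation}\label{eq:weight}
w(y)\coloneqq\sum_{s\in\Z^{A(n)}}\mathbf 1\Big\{y=m+\sum_{j\in A(n)}s_jk_j\Big\}\prod_{j\in A(n)}\omega_{N_j}(s_j)\,.
\end{equation}
Its support is $S$. Introduce the symmetric operators
\[
\cL_jf(y)\coloneqq r_j(y)\big(f(y+k_j)+f(y-k_j)-2f(y)\big)
\]
and the three quantities
\begin{gather*}
Q\coloneqq\sum_yw(y)|v_y|^2\,,\qquad D_j\coloneqq\sum_y\cL_jw(y)\,|v_y|^2\,,\\
B_j\coloneqq i\sum_y(a_j\cdot y)\big(w(y+k_j)-w(y)\big)\overline{v_{y+k_j}}\,v_y\,.
\end{gather*}
It\^o's formula and \eqref{eq:fourier} give
\begin{equation}\label{eq:dQ}
dQ=\Big(-2\kappa\sum_y|y|^2w(y)|v_y|^2+\sum_jD_j\Big)dt+2\re\sum_jB_j\,dW^j\,.
\end{equation}
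The quadratic variation of $Q$ grows at rate $2\sum_j|B_j|^2$. Thus, until $Q$ first vanishes,
\begin{equation}\label{eq:dlogQ}
d\ln Q=\Big[-\frac{2\kappa}Q\sum_y|y|^2w(y)|v_y|^2+\sum_j\frac{QD_j-|B_j|^2}{Q^2}\Big]dt+dM
\end{equation}
for a continuous local martingale $M$.

\begin{lemma}\label{lem:ito}
For $j\notin A(n)$ we have $B_j=D_j=0$. For $j\in A(n)$,
\[
|B_j|^2\le Q\,(D_j+\epsilon_jQ)\,,\qquad\text{where }\epsilon_j\coloneqq N_j^{-1}\max_Sr_j\,.
\]
\end{lemma}

\begin{proof}
If $j\notin A(n)$, then \eqref{eq:inactive} shows that $a_j\cdot y=0$ on $S+\Z k_j$, which gives the first claim.

Let $j\in A(n)$. Freezing the variables $s_i$, $i\ne j$, in \eqref{eq:weight} gives a decomposition $w=\sum_{y\in S}c_yw^y$ with $c_y\ge0$. Here $w^y(y+sk_j)=\omega_{N_j}(s)$, and $w^y$ vanishes off the line $y+\Z k_j$. Let $Q^y,D_j^y,B_j^y$ be the quantities above with $w^y$ in place of $w$, and put $z_s=v_{y+sk_j}$. Then
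\[
D_j^y+\epsilon_jQ^y\ge r_j(y)\sum_s\eta(s)|z_s|^2\ge0\,,
\]
so Lemma~\ref{lem:line} gives $|B_j^y|\le(Q^y)^{1/2}(D_j^y+\epsilon_jQ^y)^{1/2}$. Multiply by $c_y$, sum over $y$ and apply the Cauchy--Schwarz inequality. As $Q$, $D_j$ and $B_j$ are linear in $w$, this is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Take $\theta_0=e_m\in H_{R(n)}$. Then $Q_0=w(m)>0$ and
\[
Q_t\le\|w\|_\infty\|\theta_t\|^2\le\|w\|_\infty\,.
\]
By Lemma~\ref{lem:ito}, the drift in \eqref{eq:dlogQ} is at least $-2K$. Lemma~\ref{lem:mart} now gives $\limsup_tt^{-1}\ln\|\theta_t\|\ge-K$ almost surely, and so $\Lambda_\kappa(n)\le K$.
\end{proof}

\section{Matching Estimates}\label{sec:match}

We begin with depth one. There Lemma~\ref{lem:key} balances $\kappa N^2$ against $r(n)/N$, and we show that the resulting order is correct.

\begin{lemma}\label{lem:shear}
If $\ell(n)=1$, then $p(n)\ge c$ and $\Lambda_\kappa(n)\ge c\,\kappa^{1/3}r(n)^{2/3}$.
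\end{lemma}

Second moments decay too slowly to give this, so we use a deterministic estimate. Its proof combines a complex translation with an exponential weight, two devices familiar from \cite{CT,Dav}. Fast decay in one particular deterministic moving shear was studied in \cite{VB}. Let $\chi_1(s)=\sin2\pi s$ and $\chi_2(s)=\sin4\pi s$.

\begin{lemma}\label{lem:contour}
Let $\psi_s(x)=2\re\sum_{j\in J}\beta_j(s)e^{ik_j\cdot x}$, where the $\beta_j\colon[0,1]\to\C$ are continuous and bounded by $L$. Suppose that for some unit vector $e\in\R^d$ and some $\delta>0$, the functions
\[
G_\nu(x)\coloneqq\int_0^1\chi_\nu(s)\,e\cdot\nabla\psi_s(x)\,ds\,,\qquad\nu=1,2\,,
\]
satisfy $\max(|G_1|,|G_2|)\ge\delta$ on $\T^d$. Then for every $h>0$, each solution of
\begin{equation}\label{eq:magnetic}
h\,\partial_sg=-(-ih\nabla+\nabla\psi_s)^2g\,,\qquad g_0\in L^2(\T^d)\,,
\end{equation}
satisfies $\|g_1\|\le2e^{-c_1/h}\|g_0\|$. Here $c_1>0$ depends only on $\delta$, $L$ and the $k_j$.
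\end{lemma}

\begin{proof}
In this proof $C$ may depend on $L$. Split $\T^d$ into four Borel sets, on each of which one of $\pm G_1,\pm G_2$ is at most $-\delta$. The norms of the corresponding pieces of $g_0$ sum to at most $2\|g_0\|$. It therefore suffices to show $\|g_1\|\le e^{-c_1/h}\|g_0\|$ when
\begin{equation}\label{eq:sign}
\int_0^1\chi(s)\,e\cdot\nabla\psi_s(x)\,ds\le-\delta\qquad\text{wherever }g_0(x)\ne0
\end{equation}
for a single $\chi\in\{\pm\chi_1,\pm\chi_2\}$. For $\epsilon\in(0,1]$ let $y(s)\coloneqq\epsilon e\int_0^s\chi$. Then $y(0)=y(1)=0$ and $|y|,|\dot y|\le\epsilon$.

For $\zeta\in\C$, let $f^\zeta$ solve
\[
h\,\partial_sf=-\big(-ih\nabla+\nabla\psi_s(x+\zeta y(s))\big)^2f+\zeta h\,\dot y\cdot\nabla f\,,\qquad f_0=g_0\,.
\]
This is a heat equation with bounded lower-order coefficients which are entire in $\zeta$. Its Duhamel series converges locally uniformly in $\zeta$, so $\zeta\mapsto f_1^\zeta\in L^2$ is entire. For real $\zeta$ we have $f_s^\zeta=g_s(\cdot+\zeta y(s))$, and in particular $f_1^\zeta=g_1$. Consequently $f_1^i=g_1$ as well.

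Now set
\[
\phi_s(x)\coloneqq\int_s^1\dot y(\sigma)\cdot\nabla\psi_\sigma(x)\,d\sigma\,,\qquad u_s\coloneqq e^{\phi_s/h}f_s^i\,.
\]
Then $u_1=g_1$, while \eqref{eq:sign} gives $\|u_0\|\le e^{-\epsilon\delta/h}\|g_0\|$. Write
\[
P\coloneqq-ih\nabla+\nabla\psi_s(x)\,,\qquad b\coloneqq\nabla\psi_s(x+iy(s))-\nabla\psi_s(x)+i\nabla\phi_s(x)\,.
\]
The components of $P$ are symmetric operators, and $|b|\le C\epsilon$. Using
\[
e^{\phi/h}(-ih\nabla)e^{-\phi/h}=-ih\nabla+i\nabla\phi\qquad\text{and}\qquad\partial_s\phi=-\dot y\cdot\nabla\psi_s\,,
\]
we find
\[
h\,\partial_su=-(P+b)^2u-\dot y\cdot Pu-i(\dot y\cdot\nabla\phi)u\,.
\]
The last term does not affect the norm. Hence
\begin{align*}
\frac h2\frac d{ds}\|u\|^2&=-\re\big\langle(P+\overline b)u,(P+b)u\big\rangle-\langle u,\dot y\cdot Pu\rangle\\
&\le-\|Pu\|^2+C\epsilon\|Pu\|\|u\|+C\epsilon^2\|u\|^2\le C\epsilon^2\|u\|^2\,.
\end{align*}
We conclude that $\|g_1\|\le e^{(C\epsilon^2-\epsilon\delta)/h}\|g_0\|$, and we take $\epsilon=\min(1,\delta/(2C))$.
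\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shear}]
Since $A_2(n)=\emptyset$, every $a_j$ annihilates $V(n)$. Since $A_1(n)\ne\emptyset$, it follows that $n\notin V(n)$ and $r\coloneqq r(n)>0$. The lattice points outside a rational subspace stay a positive distance away from it, and $V(n)$ is one of finitely many rational subspaces. Thus $p(n)\ge c$.

On $H_{R(n)}$ the operator $a_j\cdot\nabla$ is multiplication by $i\,a_j\cdot n$. There \eqref{eq:spde} becomes
\[
d\theta=\kappa\Delta\theta\,dt+i\theta\circ d\Psi_t\,,\qquad\Psi_t(x)\coloneqq2\re\sum_j(a_j\cdot n)e^{ik_j\cdot x}W_t^j\,.
\]
Put $h\coloneqq(\kappa/r)^{1/3}$ and $T\coloneqq h/\kappa=1/(rh^2)$. By the Stratonovich product rule, $g_s\coloneqq e^{-i\Psi_{Ts}}\theta_{Ts}$ solves \eqref{eq:magnetic} with $\psi_s=h\Psi_{Ts}$, that is, with
\[
\beta_j(s)=b_j\widetilde W_s^j\,,\qquad b_j\coloneqq\frac{a_j\cdot n}{\sqrt r}\,,\qquad\widetilde W_s^j\coloneqq T^{-1/2}W_{Ts}^j\,.
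\]
The process $\widetilde W$ has the same law as $W$, and $\sum_j|b_j|^2=1$.

Pick $j_0$ with $|b_{j_0}|\ge\delta\coloneqq|J|^{-1/2}$, and let $e=k_{j_0}/|k_{j_0}|$. Suppose for a moment that $\widetilde W^{j_0}=2\chi_1+2i\chi_2$ and that the other $\widetilde W^j$ vanish. Then $G_1=2\re z$ and $G_2=2\re(iz)$, where $z=i|k_{j_0}|b_{j_0}e^{ik_{j_0}\cdot x}$. Hence $\max(|G_1|,|G_2|)\ge\sqrt2\,\delta$. It follows that the hypotheses of Lemma~\ref{lem:contour} hold, with $L=5$, whenever $\widetilde W$ lies in a small uniform neighbourhood of this path on $[0,1]$. The radius of the neighbourhood depends only on the $k_j$. The path starts at $0$, so this event has a probability $\pi_0>0$ which is independent of $n$ and $\kappa$.

The solution operators on $H_{R(n)}$ over the intervals $[lT,(l+1)T]$ are independent and identically distributed contractions. Each has norm at most $2e^{-c_1/h}$ with probability at least $\pi_0$. If $h\le h_0\coloneqq c_1/(2\ln2)$, the law of large numbers gives
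\[
\Lambda_\kappa(n)\ge\frac{\pi_0c_1}{2hT}=\frac{\pi_0c_1}2\,\kappa^{1/3}r^{2/3}\,.
\]
If $h>h_0$, then $\kappa^{1/3}r^{2/3}=\kappa/h^2\le C\kappa p(n)^2$, and \eqref{eq:trivial} applies.
\end{proof}

For infinite depth, second moments are enough. Taking expectations in \eqref{eq:dQ} with $w$ a point mass shows that $f_t(m)\coloneqq\E|v_m(t)|^2$ solves
\begin{equation}\label{eq:master}
\partial_tf=-2\kappa|m|^2f+\sum_j\cL_jf\,.
\end{equation}
By \eqref{eq:energy}, $f$ is bounded and $\int_0^\infty\sum_m|m|^2f_t(m)\,dt<\infty$. This justifies the summations by parts below. Deducing decay from a Poincar\'e inequality for \eqref{eq:master} is the method of \cite{LTZ}. We prove such an inequality for our noises by a Cheeger-type argument.

\begin{lemma}\label{lem:gap}
If $U$ is rational, $\ell(n)=\infty$ and $\theta_0=e_n$, then $\limsup_tt^{-1}\ln\|\theta_t\|\le-c$ almost surely.
\end{lemma}

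\begin{proof}
If $m\in U$ and $a_j\cdot m\ne0$, then $k_j\in U$ by \eqref{eq:U}. So no edge leaves $U$, and $f_t$ is supported in $\Z^d\setminus U$. The seminorm $\rho(\xi)\coloneqq\max_{j\in J_\infty}|a_j\cdot\xi|$ has the rational kernel $U$, and hence $\rho\ge c$ on $\Z^d\setminus U$. We cover $\Z^d\setminus U$ by the sets
\[
E_j\coloneqq\{y\in\Z^d\setminus U\mid|a_j\cdot y|=\rho(y)\}\,,\qquad j\in J_\infty\,.
\]

Fix $j\in J_\infty$. As $k_j\notin U$, there is $j'\in J_\infty$ with $a_{j'}\cdot k_j\ne0$. Let $\Gamma$ be a line $m+\Z k_j$ which meets $E_j$, and let $\alpha\ge c$ be the constant value of $|a_j\cdot y|$ on $\Gamma$. Points of $\Gamma\cap E_j$ satisfy $|a_{j'}\cdot y|\le\alpha$, so there are at most $1+2\alpha/|a_{j'}\cdot k_j|\le C\alpha$ of them. For $f=f_t$ it follows that
\[
\sum_{\Gamma\cap E_j}f^2\le C\alpha\sup_\Gamma f^2\le C\sum_{y\in\Gamma}|a_j\cdot y|\,\big|f(y+k_j)^2-f(y)^2\big|\,.
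\]
Summing over $\Gamma$ and $j$ and using the Cauchy--Schwarz inequality, we obtain
\[
\|f\|_{\ell^2}^2\le C\|f\|_{\ell^2}\,\mathcal E(f)^{1/2}\,,\qquad\mathcal E(f)\coloneqq\sum_{j,y}r_j(y)\big(f(y+k_j)-f(y)\big)^2\,.
\]

By \eqref{eq:master}, $\frac12\frac d{dt}\|f\|_{\ell^2}^2\le-\mathcal E(f)$. Therefore $\|f_t\|_{\ell^2}\le e^{-c_2t}$, with $c_2>0$ depending only on the noise. Next, \eqref{eq:energy} gives
\[
\frac d{dt}\|f\|_{\ell^1}\le-2c_2\|f\|_{\ell^1}+2c_2\sum_{\kappa|m|^2\le c_2}f(m)\le-2c_2\|f\|_{\ell^1}+C_\kappa e^{-c_2t}\,,
\]
with $C_\kappa$ depending on $\kappa$. Thus $\E\|\theta_t\|^2=\|f_t\|_{\ell^1}\le C_\kappa'e^{-c_2t}$. The Borel--Cantelli lemma at integer times and the monotonicity of $\|\theta_t\|$ give the claim with $c=c_2/2$.
\end{proof}

\section{Proof of Theorems \ref{thm:two} and \ref{thm:main}}\label{sec:proof}

To use Lemma~\ref{lem:key} well, we need a point of $R(n)$ which is nearly as short as possible.

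\begin{lemma}\label{lem:short}
For each $n\ne0$ there is $m\in R(n)$ with $|m|\le p(n)+C$.
\end{lemma}

\begin{proof}
Label $A(n)$ as $\{1,\dots,L\}$ in order of first appearance in $A_1(n),A_2(n),\dots$. For each $j\le L$, either $a_j\cdot n\ne0$ or $a_j\cdot k_i\ne0$ for some $i<j$. Hence
\[
\Pi(t)\coloneqq\prod_{j=1}^La_j\cdot\Big(n+\sum_{i<j}t_ik_i\Big)
\]
is a nonzero polynomial of degree at most $L$. Choose $t^0\in\Z^L$ with $|n+\sum_it_i^0k_i|\le p(n)+C$. The polynomial $\Pi$ cannot vanish on the whole grid $t^0+\{0,\dots,L\}^L$, so take a point $t$ of this grid with $\Pi(t)\ne0$. Starting from $n$, we can then move along edges by $t_1k_1$, then by $t_2k_2$, and so on. The endpoint is the required $m$.
\end{proof}

The proof of \eqref{eq:min} uses a variant of the accessibility lemma \cite[Lemma 3.1]{St}.

\begin{lemma}\label{lem:acc}
Let $0\ne\theta_0\in H_R$ and let $E\subset R$ be finite. Almost surely, $E\subset\supp\hat\theta_t$ for some rational $t\in(0,1)$.
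\end{lemma}

\begin{proof}
By \eqref{eq:fourier},
\[
d[v_m,\overline{v_m}]=\sum_jr_j(m)\big(|v_{m-k_j}|^2+|v_{m+k_j}|^2\big)\,dt\,.
\]
Almost surely, then, whenever some $v_m$ with $m\in R$ vanishes on an interval, so do the coefficients at its neighbours, and hence all coefficients in $R$. By continuity, $\theta_t\ne0$ on some random interval $(0,\tau)$. The zero sets of the $v_m$, $m\in E$, are therefore closed and nowhere dense in $(0,\tau)$. The complement of their union is open and dense there, so it contains a rational $t<1$.
\end{proof}

The next lemma plays the role of the Furstenberg--Kifer theorem for random matrices \cite{FK}. Translation invariance replaces the compactness of projective space.

\begin{lemma}\label{lem:top}
If $0\ne\theta_0\in H_{R(n)}$, then $\lambda_\kappa(\theta_0)=-\Lambda_\kappa(n)$ almost surely.
\end{lemma}

\begin{proof}
Write $R=R(n)$. By Lemma~\ref{lem:key}, $\Lambda_\kappa(n)<\infty$. Let $F\subsetneq H_R$ be the random closed subspace from Lemma~\ref{lem:met}, and put $\Theta(\varphi)\coloneqq\Prb(\varphi\in F)$. We must show that $\Theta(\theta_0)=0$.

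We first check that $\theta_t$ is almost surely real-analytic for each $t\in(0,1)$. For $\epsilon\le1$, the bounded weight $w_t(m)=e^{\epsilon t\min(|m|,L)}$ satisfies
\[
\partial_tw+\sum_j\cL_jw\le C\epsilon|m|^2w\,.
\]
If $C\epsilon\le2\kappa$, then $\sum_mw_t(m)f_t(m)$ is nonincreasing by \eqref{eq:master}. Letting $L\to\infty$ gives $\E\sum_me^{\epsilon t|m|}|v_m(t)|^2<\infty$, as required.

Let $\varphi\in H_R$ be deterministic and real-analytic. Translation by $x\in\T^d$ changes \eqref{eq:spde} only by replacing $W^j$ with $e^{ik_j\cdot x}W^j$, which preserves the law of the noise. So $\Theta(\varphi)$ is the expected normalized measure of the set
\[
X\coloneqq\{x\in\T^d\mid\varphi(\cdot+x)\in F\}\,.
\]
Suppose that $X$ has positive measure, and let $g\in H_R$ be orthogonal to $F$. The analytic function $x\mapsto\langle g,\varphi(\cdot+x)\rangle$ then vanishes identically, so $\hat g=0$ on $\supp\hat\varphi$. As $F$ is closed, this proves
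\[
\Theta(\varphi)\le\Prb\big(e_m\in F\text{ for all }m\in\supp\hat\varphi\big)\,.
\]

Fix $\delta>0$. Since $F$ is closed and proper, there is a finite set $E\subset R$ with $\Prb(e_m\in F\text{ for all }m\in E)\le\delta$. By Lemma~\ref{lem:acc} there is a finite set of times in $(0,1)$ such that, with probability at least $1-\delta$, we have $E\subset\supp\hat\theta_t$ at one of them. At the first such time, $\Theta(\theta_t)\le\delta$. The Markov property gives $\Theta(\theta_0)\le2\delta$, and $\delta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda_*\coloneqq\inf\{\Lambda_\kappa(n)\mid n\in\supp\hat\theta_0\}$, which is finite, and choose $L$ with $\kappa L^2>\Lambda_*$. Only finitely many components meet the ball of radius $L$, and by \eqref{eq:trivial} the infimum is attained on one of them. Decompose $\theta_0$ orthogonally into its parts in these components and a remainder. Lemma~\ref{lem:top} applies to each nonzero part, and the remainder decays at least as fast as $e^{-\kappa L^2t}$. This proves \eqref{eq:min}.

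The left inequality in (1) is \eqref{eq:trivial}. For the right one, apply Lemma~\ref{lem:key} with $m$ from Lemma~\ref{lem:short} and all $N_j$ equal to $N=\lceil1+p(n)\rceil$. On $S$ we have $|y|\le CN$ and $r_j(y)\le CN^2$, so $K\le C(\kappa N^2+N)$.

Part (2) follows from Lemmas~\ref{lem:gap} and~\ref{lem:top}.

If $\ell(n)=0$, then $R(n)=\{n\}$ and $\Phi_te_n=e^{-\kappa|n|^2t}e_n$. If $\ell(n)=1$, the left inequality in (3) follows from \eqref{eq:trivial} and Lemma~\ref{lem:shear}. For the right one, take $m$ from Lemma~\ref{lem:short} and all $N_j$ equal to $N=\lceil(r(n)/\kappa)^{1/3}\rceil$. Each $r_j$ is constant on $n+V(n)\supset S$, so
\[
\Lambda_\kappa(n)\le\kappa\big(p(n)+CN\big)^2+\frac{r(n)}{2N}\le C\big(\kappa p(n)^2+\kappa+\kappa^{1/3}r(n)^{2/3}\big)\,.
\]
The term $\kappa$ can be absorbed because $p(n)\ge c$.

For (4), let $\ell_j\coloneqq\max\{s\mid j\in A_s(n)\}\le\ell$ for $j\in A(n)$. If $i\in A(n)$ and $a_j\cdot k_i\ne0$, then $\ell_i\le\ell_j-1$. Take $m=n$ and $N_j=N^{2^{\ell_j}-1}$ for an integer $N\ge1$. On $S$ we then have
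\[
|a_j\cdot y|\le C_nN^{2^{\ell_j-1}-1}\,,\qquad|y|\le C_nN^{2^\ell-1}\,.
\]
Hence $K\le C_n(\kappa N^{2^{\ell+1}-2}+N^{-1})$, and we choose $N=\lceil\kappa^{-1/(2^{\ell+1}-1)}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $d=2$, we have $a_j\cdot\xi\ne0$ exactly when $\xi$ is not parallel to $k_j$. Suppose that two of the $k_j$ are nonparallel. Then every $\xi\ne0$, and in particular every $k_i$, is nonparallel to some $k_j$. So $U=\{0\}$ and $V(n)=\R^2$ for all $n\ne0$, and parts (1) and (2) of Theorem~\ref{thm:main} give $c\le\Lambda_\kappa(n)\le C$.

Suppose instead that the $k_j$ generate $q\Z$. If $q^\perp\cdot n=0$, then $\ell(n)=0$. Otherwise $\ell(n)=1$, and both $p(n)^2$ and $r(n)$ are fixed positive multiples of $(q^\perp\cdot n)^2$. Part (3) gives $c\gamma_\kappa(n)\le\Lambda_\kappa(n)\le C\gamma_\kappa(n)$. In both cases we conclude with \eqref{eq:min}.
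\end{proof}

\appendix
\section{Limit Theorems}\label{sec:app}

The first lemma isolates the martingale argument used in \cite{CC,St}.

\begin{lemma}\label{lem:mart}
Let $Q$ be a bounded, continuous, nonnegative adapted process with $Q_0>0$, and let $\tau$ be its first zero. Suppose that
\[
\ln Q_t\ge\ln Q_0-2Kt+M_t\qquad\text{for }t<\tau\,,
\]
where $M$ is a continuous local martingale on $[0,\tau)$ with $M_0=0$. Then almost surely $\tau=\infty$ and $\limsup_tt^{-1}\ln Q_t\ge-2K$.
\end{lemma}

\begin{proof}
By the Dambis--Dubins--Schwarz theorem, as $t\uparrow\tau$ the process $M$ almost surely either converges to a finite limit or has $\limsup M_t=\infty$. If $\tau<\infty$, the hypothesis forces $M_t\to-\infty$, which is excluded. So $\tau=\infty$, and both alternatives give $\limsup_tM_t/t\ge0$.
\end{proof}

\begin{lemma}\label{lem:met}
For each component $R$, the limit $-\Lambda\coloneqq\lim_tt^{-1}\ln\|\Phi_t|_{H_R}\|$ exists almost surely and is a deterministic element of $[-\infty,0]$. If $\Lambda<\infty$, then almost surely
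\[
F\coloneqq\Big\{\varphi\in H_R\ \Big|\ \limsup_{t\to\infty}\frac1t\ln\|\Phi_t\varphi\|<-\Lambda\Big\}
\]
is a proper closed subspace, and $t^{-1}\ln\|\Phi_t\varphi\|\to-\Lambda$ for all $\varphi\in H_R\setminus F$.
\end{lemma}

\begin{proof}
The solution operators over unit time intervals are independent, identically distributed and strongly measurable. They are contractions by \eqref{eq:energy}, and they are almost surely compact by \cite[Appendix B]{CC}. Along integer times, the first claim is Kingman's subadditive ergodic theorem. The second is the statement about the top exponent in Ruelle's multiplicative ergodic theorem for compact operators on a Hilbert space \cite[Corollary 2.2]{Rue}. Both extend to real times because the norms involved are nonincreasing in $t$.
\end{proof}

\end{document}
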